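\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}

\title{Streaming Expander Decomposition in Polynomial Time\\ with Near-Optimal Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an $(\eps,\phi)$-expander decomposition of a graph given in a dynamic stream can be computed in $\wt O(n)$ space and polynomial time with overhead $\eps/\phi=O(\log n\sqrt{\log\log n})$. The best previous polynomial time streaming algorithm had overhead $n^{o(1)}$ and used $n^{1+o(1)}$ space. Our bound is new even offline, where the best known overhead was $O(\log n\log\log n)$. We also obtain the optimal overhead $O(\log n)$ in $\wt O(n)$ space and time $2^{n^c}\poly(n)$, for every fixed $c>0$.

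There are two tools. The first turns any offline decomposition algorithm into a streaming one, losing only a constant factor in the overhead. The second is a rounding procedure that treats $\log\log n$ scales of entropy at once and pays only the square root of their number. We also disprove a recent conjecture on flow-cut gaps that would have given the optimal overhead in polynomial time.
\end{abstract}

\section{Introduction}
An $(\eps,\phi)$-expander decomposition splits a graph into clusters of conductance at least $\phi$ while cutting at most an $\eps$ fraction of the edges. Its quality is measured by the \emph{overhead} $\eps/\phi$. Recursing on sparsest cuts gives overhead $O(\log n)$ \cite{KVV04}, and the hypercube shows that this is best possible \cite{AALG18}.

Filtser, Kapralov and Makarov \cite{FKM23} gave the first construction in dynamic streams. It has overhead $O(\log n)$, and it uses $\wt O(n/\eps^2)$ space and exponential time. Chen, Kapralov, Makarov and Mazzali \cite{CKMM24} reduced the space to $\wt O(n)$, still with $2^{O(n)}$ time. Both papers also give polynomial time variants. The better one \cite{CKMM24} has overhead $n^{o(1)}$ and uses $n^{1+o(1)}$ space. This leaves the following question.
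\begin{center}
\fbox{What overhead is achievable in one pass, $\wt O(n)$ space and \textbf{polynomial time}?}
\end{center}
The question is open even without the space restriction. There, the bound $O(\log^{3/2}n)$ implied by \cite{ARV09} was recently improved to $\log^{1+o(1)}n$ by Bansal, Jambulapati and Saranurak \cite{BJS26}, and then to $O(\log n\log\log n)$ by Anand \cite{Ana26}.

Our \textbf{first contribution} is that streaming costs only a constant factor over the offline problem. Our \textbf{second contribution} is a better offline algorithm. Together they give the following results. The space bounds include decoding, and the sketch does not depend on $\eps$.

\begin{theorem}\label{thm:poly}
There is a dynamic stream algorithm that uses $\wt O(n)$ space and polynomial time and, for any given $\eps\in(0,1)$, outputs with high probability an
$\big(\eps,\Omega\big(\frac{\eps}{\log n\sqrt{\log\log n}}\big)\big)$-expander decomposition.
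\end{theorem}

\begin{theorem}\label{thm:subexp}
For every fixed $c\in(0,1)$ there is a dynamic stream algorithm that uses $\wt O(n)$ space and $2^{n^c}\poly(n)$ time and, for any given $\eps\in(0,1)$, outputs with high probability an $(\eps,\Omega(\eps/\log n))$-expander decomposition. The overhead is $O(\log n\sqrt{\log(2/c)})$.
\end{theorem}

Theorem~\ref{thm:poly} is a factor $\sqrt{\log\log n}$ away from optimal, and we do not know how to remove this factor. By the next theorem, it would be enough to remove it offline. The overhead of an offline algorithm is defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:reduction}
Let $\mathcal A$ be an offline algorithm with overhead $\gamma$, where $1\le\gamma\le n$. There is a linear sketch of $\wt O(\gamma^2n)$ bits from which, for any given $\phi$, a $(161\gamma\phi,\phi)$-expander decomposition can be recovered with high probability. The decoder makes $O(\log n)$ calls to $\mathcal A$ on graphs with $\wt O(\gamma^2n)$ edges. Apart from these calls it uses polynomial time and $\wt O(\gamma^2n)$ space.
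\end{theorem}

\subsection{Log-sparse cuts}
A recursive algorithm can afford to pay more for a cut that has a smaller side. This idea underlies \cite{BJS26,Ana26}, and we use it in the following form.

\begin{definition}
Let $\mu$ be a probability measure on the vertices of a weighted graph. A set $S$ is \emph{log-sparse} if the weight of its boundary satisfies $\partial S<\mu(S)\ln(1/\mu(S))$.
\end{definition}

Suppose that we can either find a log-sparse set or certify that the graph has expansion $1/\Lambda$. Then recursion gives overhead $O(\Lambda\log n)$. Anand achieves $\Lambda=O(\log\log n)$. We achieve $\Lambda=O(\sqrt{\log\log n})$, and less when more time is allowed.

\begin{theorem}\label{thm:offline}
For every integer $2\le k\le n$ there is an offline algorithm with overhead
$O\big(\log n\sqrt{\log(2\log n/\log k)}\big)$. On graphs with $m$ edges it uses $2^k\poly(n)$ time and $\wt O(n+m)$ space.
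\end{theorem}

The algorithms of \cite{BJS26,Ana26} certify the stronger property of \emph{flow expansion}: all degree-respecting demands can be routed with congestion $1/\phi$. Ours certifies only conductance, which is the notion used in \cite{FKM23,CKMM24}. Anand conjectures that $\Lambda=O(1)$ is possible for flow expansion. This would give the optimal overhead, but it is false.

\begin{theorem}\label{thm:barrier}
For infinitely many $n$ there is a $14$-regular $n$-vertex graph with average distance $\Omega(\log n\sqrt{\log\log n})$ in which every set $S$ of at most $n/2$ vertices has $\partial S=\Omega\big(|S|\log(n/|S|)/\log n\big)$.
\end{theorem}

By the distance bound, this graph is not a $\phi$-flow expander for some $\phi=\Theta(1/(\log n\sqrt{\log\log n}))$. Yet every such set $S$ has boundary $\Omega(\phi\sqrt{\log\log n})\,|S|\log(n/|S|)$. The theorem closes this route to overhead $O(\log n)$, but it does not rule out others.

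\subsection{Related work}
Trimming is due to Saranurak and Wang \cite{SW19}, and charging a cluster for its boundary comes from \cite{GRST21}. The guarantee of our trimming step is a one-sided form of the fair cuts of \cite{LNPS23}. The sparsifier we use is the cluster sparsifier of \cite{CKMM24}. For completeness we derive it by the recovery method of \cite{KLMMS17}.

The outer loop of our offline algorithm is the primal-dual method of Arora and Kale \cite{AK16}. Inside it we use an energy increment argument in the style of \cite{FK99}, the coding scheme of Li and El Gamal \cite{LE18}, the nested soft maximum of Ruelle cascades (see \cite{Pan13}), and the flow computation of Andersen and Lang \cite{AL08}.

Arora, Ge and Sinop \cite{AGS13} showed that, in a regular graph and in time $2^{O(k)}\poly(n)$, one can either approximate the sparsest cut within a constant or find a set of size $O(n/k)$ that is worse by a factor $O(\sqrt{\log n\log k})$. This is the closest precursor of the case $k=n^c$ of Theorem~\ref{thm:offline}. It corresponds to a loss of $1/\sqrt c$ where ours is $\sqrt{\log(2/c)}$.

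\subsection{Preliminaries}\label{sec:prelim}
The input is a simple graph $G=(V,E)$ on $n$ vertices, given by a stream of edge insertions and deletions. The notation $\wt O$ hides factors polylogarithmic in $n$. High probability means $1-n^{-C}$ for any desired constant $C$, and we assume that $n$ is large.

We write $w_G(A,B)$ for the weight of the edges between $A$ and $B$. We set $\partial_GS=w_G(S,V\setminus S)$ and $\vol(S)=\sum_{v\in S}\deg_G(v)$.

\begin{definition}
A partition $\mathcal C$ of $V$ is an \emph{$(\eps,\phi)$-expander decomposition} if $\sum_{C\in\mathcal C}\partial_GC\le\eps\vol(V)$ and
$w_G(S,C\setminus S)\ge\phi\min\{\vol(S),\vol(C\setminus S)\}$ for all $S\subseteq C\in\mathcal C$.
\end{definition}

An \emph{offline algorithm with overhead $\gamma$} receives a graph on a set $U$ of at most $n$ vertices. The graph has edge weights $w$ and vertex weights $\pi$, all in $[n^{-O(1)},n^{O(1)}]$. With high probability the algorithm returns a partition of $U$ that cuts weight at most $\gamma\pi(U)$ and in which every part $A$ satisfies
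$w(S,A\setminus S)\ge\min\{\pi(S),\pi(A\setminus S)\}$ for all $S\subseteq A$.

\paragraph{Entropy.} Entropy $\HH$ and mutual information $I$ are in nats. Given a probability measure $\mu$ on the vertices, functions and partitions are regarded as random variables on $u\sim\mu$, and $\cP(u)$ is the cell of $\cP$ that contains $u$. For $f\ge0$, let $\Ent(f)=\E[f\ln(f/\E f)]$. A \emph{coupling} is a random pair $(u,v)$ whose two marginals are $\mu$.

\section{Technical overview}
\subsection{From offline to streaming}
The algorithms of \cite{FKM23,CKMM24} simulate a recursion with a fresh sparsifier at each level. We instead decompose a single cut sparsifier $H$ in one call. The parts need not be expanders in $G$, because they depend on $H$. However, the quantity $\partial_GS$ is preserved for \emph{every} set $S$. So a part $A$ can fail only because $G$ sends more edges out of $A$ than $H$ does at certain vertices.

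This defect is repaired by one minimum cut computation in $G$. A sketch solves that problem only approximately, but each repetition with a fresh sketch halves the remaining error. The vertices trimmed away carry little weight, and we decompose them in the next phase.

\subsection{Finding a log-sparse cut}
If no set is log-sparse, then any randomized labeling that changes slowly along edges reveals little information about a vertex. Our goal is therefore to build a slowly changing labeling that reveals a lot.

We start from vectors $x_v$ and a metric $d$ supplied by the primal-dual method. The variance of the vectors may be spread over $L\approx\log\log n$ scales, where scale $i$ takes about $2^i$ bits to describe. Rounding a single scale can then lose a factor $L$.

We build a chain of $L$ partitions that follows these scales, and label a vertex by a random path down the chain. The path is drawn from a nested Gibbs distribution with one temperature per scale. When the vertex moves along an edge $e$, the responses of the $L$ levels are the increments of a martingale bounded by $d(e)$. Their total is therefore at most $\sqrt L\,d(e)$ rather than $L\,d(e)$. Either this labeling is informative, or it shows how to improve the chain.

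\subsection{Roadmap}
Section~\ref{sec:trim} gives the streaming trimming procedure. Section~\ref{sec:cuts} finds log-sparse cuts and proves Theorem~\ref{thm:barrier}. Section~\ref{sec:decomp} proves Theorems~\ref{thm:poly}--\ref{thm:offline}. Numerical precision is treated in Appendix~\ref{app:prec}.

\section{Trimming in a dynamic stream}\label{sec:trim}
\subsection{The sketch}
\begin{lemma}\label{lem:sketch}
For $\eta\in(0,1)$ there is a linear sketch of $\wt O(n/\eta^2)$ bits with the following property. In polynomial time and the same space, it yields with high probability a reweighted subgraph $H$ of $G$ with $\wt O(n/\eta^2)$ edges and weights in $[1,n]$. For any fixed $F\subseteq E$, with high probability every $S\subseteq V$ satisfies
\[
\big|\,w_H(F\cap E(S,\bar S))-|F\cap E(S,\bar S)|\,\big|\le\eta\,\partial_GS .
\]
\end{lemma}
\begin{proof}
By \cite{KLMMS17}, a linear sketch of $\wt O(n)$ bits yields, in polynomial time and $\wt O(n)$ space, a reweighted subgraph $K$ whose Laplacian satisfies $\frac12\mathbf L_G\preceq\mathbf L_K\preceq2\mathbf L_G$.

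Let $e$ be a pair of vertices in one component, with signed incidence vector $b_e$. Then $r_e=b_e^\top\mathbf L_K^+b_e$ is within a factor $2$ of its effective resistance in $G$, so $r_e\ge1/n$. Let $q=C\eta^{-2}\log n$ for a large constant $C$. Let $p_e=2^{-j(e)}$ be $\min\{1,qr_e\}$ rounded up to a power of two.

Use an $O(\log n)$-wise independent hash function to define subgraphs $G_j$, $0\le j\le\log n$, where $G_j$ keeps each edge with probability $2^{-j}$. Put an edge $e$ in $H$, with weight $1/p_e$, if it lies in $G_{j(e)}$. Since $\sum_{e\in E}p_e\le4qn$, the size bound follows from a Chernoff bound.

\emph{Recovery.} For each $j$, store a CountSketch \cite{CCF04} of width $O(q)$ and depth $O(\log n)$ of the incidence matrix $B_j$ of $G_j$. To test a pair $e$, let $j=j(e)$ and $x=\mathbf L_K^+b_e$. Coordinate $e$ of $B_jx$ is $\pm r_e$ if $e\in G_j$, and $0$ otherwise. By the maximum principle, all coordinates are at most $r_e$ in absolute value. Moreover $\E\|B_jx\|^2\le2p_er_e\le4qr_e^2$, so $\|B_jx\|^2\le8qr_e^2$ with high probability. The CountSketch then estimates coordinate $e$ within $r_e/3$, which decides whether $e\in H$.

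\emph{Accuracy.} Consider
\[
Z=\sum_{e\in F}(\mathbf 1_{e\in H}/p_e-1)\,\mathbf L_G^{+/2}b_eb_e^\top\mathbf L_G^{+/2}.
\]
Each term has mean zero and norm at most $2/q$, and the matrix variance is at most $2/q$. Under full independence, the matrix Bernstein inequality \cite{Tro12} gives $(\E\,\mathrm{tr}Z^{2p})^{1/2p}=O(\sqrt{p/q}+p/q)$ for $p=\Theta(\log n)$. This moment is the same under $2p$-wise independence (compare \cite{DMVZ20}). Hence $\|Z\|\le\eta$ with high probability. Evaluating $Z$ at $\mathbf L_G^{1/2}\mathbf 1_S$ proves the claim.
\end{proof}

\subsection{Trimming}
\begin{lemma}\label{lem:trim}
For $\delta\in(0,1)$ there is a linear sketch of $\wt O(n/\delta^2)$ bits with the following property. Suppose that we are given disjoint vertex sets and weights $\rho\ge0$, chosen independently of the sketch. In polynomial time and the same space we can find, with high probability, a subset $A'$ of each given set $A$ such that
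\begin{align}
\partial_GA'+\rho(A\setminus A')&\le\partial_GA,\label{eq:T1}\\
2w_G(T,A'\setminus T)&\ge(1-\delta)\,\partial_GT-\rho(T)\qquad\text{for all }T\subseteq A'.\label{eq:T2}
\end{align}
\end{lemma}
\begin{proof}
We drop the subscript $G$. For $S\subseteq X\subseteq A$, removing $S$ from $X$ decreases $\partial X+\rho(A\setminus X)$ by
\[
\Delta_X(S)=w(S,V\setminus X)-w(S,X\setminus S)-\rho(S).
\]
Let $R=\lceil2\log n\rceil+2$, $\eta=\delta/(14R)$ and $\theta_r=12\eta r$. Store $R$ independent copies of the sketch of Lemma~\ref{lem:sketch}, and start with $X_1=A$. Round $r$ handles all the sets at once, using the $r$-th sparsifier $H$. It finds a set $S_r\subseteq X_r$ maximizing
\[
(1-\theta_r)w_H(S,V\setminus X_r)-(1+\theta_r)w_H(S,X_r\setminus S)-\rho(S),
\]
which is a minimum cut problem. It then sets $X_{r+1}=X_r\setminus S_r$. We return $A'=X_{R+1}$.

Apply Lemma~\ref{lem:sketch} to the edges inside the current sets, and separately to all other edges. Both edge sets are independent of $H$. It follows that the objective is within $2\eta\,\partial S$ of $\Delta_{X_r}(S)-\theta_r\partial S$.

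Comparing $S_r$ with the empty set gives
\begin{equation}\label{eq:low}
\Delta_{X_r}(S_r)\ge(\theta_r-2\eta)\,\partial S_r\ge0,
\end{equation}
which proves \eqref{eq:T1}. Comparing $S_r$ with $S_r\cup T$, for $T\subseteq X_{r+1}$, gives
\begin{align}
\Delta_{X_{r+1}}(T)&=\Delta_{X_r}(S_r\cup T)-\Delta_{X_r}(S_r)\notag\\
&\le(\theta_r+2\eta)\,\partial(S_r\cup T)-(\theta_r-2\eta)\,\partial S_r
\le(\theta_r+2\eta)\,\partial T+4\eta\,\partial S_r.\label{eq:up}
\end{align}
Take $T=S_{r+1}$ and use \eqref{eq:low} for round $r+1$. This gives $\partial S_{r+1}\le\partial S_r/2$. Since $\partial S_1\le n^2$ and cut sizes are integers, $\partial S_R=0$. Now \eqref{eq:up} gives $\Delta_{A'}(T)\le\delta\,\partial T$ for all $T\subseteq A'$, which is \eqref{eq:T2}.
\end{proof}

\section{Finding log-sparse cuts}\label{sec:cuts}
In this section the input is a graph with at most $n$ vertices, $m$ edges and edge weights $w$, together with a probability measure $\mu$ whose values are at least $\mu_0=n^{-O(1)}$. We fix
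\[
\sigma=10^{-5},\qquad\kappa=\sigma/10,\qquad\beta_i=2^i\sigma\ln k/64 .
\]
After increasing $k$ to an absolute constant if necessary, $\beta_0\ge1/\sigma$. Hence $\sum_{i\ge1}1/\beta_i\le\sigma$. Let $L\ge2$ be the least integer with $\beta_L\ge\ln(1/\mu_0)$, so that $L=O(\log(2\log n/\log k))$. Finally, let $\tau=1/(4\sqrt L)$ and $\xi=\sigma/L$.

\begin{lemma}\label{lem:main}
In $2^k\poly(n)$ time and $\wt O(n+m)$ space one can, with high probability, either find a log-sparse set or correctly declare that $\partial S\ge\frac{\kappa\tau}{16}\mu(S)\mu(\bar S)$ for all $S$.
\end{lemma}

A component of a disconnected graph is log-sparse, so we assume that the graph is connected. To \emph{sweep} a function $f\ge0$ means to test its level sets $S_t=\{f>t\}$ and to halt if one of them is log-sparse.

\begin{lemma}\label{lem:sweep}
If the sweep of $f$ does not halt, then $\Ent(f)\le\sum_{ab}w_{ab}|f(a)-f(b)|$, where the sum is over the edges.
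\end{lemma}
\begin{proof}
Let $g=\ln(f/\E f)$, so that $\E e^g=1$. By Jensen's inequality, $\E[\mathbf 1_Sg]\le\mu(S)\ln(1/\mu(S))$ for every $S$. Therefore $\Ent(f)=\int_0^\infty\E[\mathbf 1_{S_t}g]\,dt\le\int_0^\infty\partial S_t\,dt$, and the last integral is the stated sum.
\end{proof}

\subsection{Multiscale rounding}
The following lemma is the core of the offline algorithm.

\begin{lemma}\label{lem:round}
Suppose that we are given vectors $x_v\in\mathbb R^{O(\log n)}$ and access to a pseudometric $d\le16$ such that
\begin{enumerate}
\item[(i)] $\E x=0$, $\ \frac12\le\E\|x\|^2\le1$, and $\|x_v\|\le4$ for all $v$;
\item[(ii)] $\sum_{ab}w_{ab}d(a,b)\le\kappa\tau$;
\item[(iii)] $\E\|x_u-x_v\|^2\le\E d(u,v)+2\kappa$ for every coupling $(u,v)$.
\end{enumerate}
In polynomial time and $\wt O(n+m)$ space one can find, with high probability, either a log-sparse set or a partition $\cQ$ with at most $k$ cells such that $\E\|\E[x\mid\cQ]\|^2\ge8\sigma$.
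\end{lemma}

We maintain a chain of partitions $\cP_0,\dots,\cP_L$, each refining the previous one. The partition $\cP_0$ is trivial and $\cP_L$ consists of singletons. Write
\[
\bar x_i=\E[x\mid\cP_i],\qquad y_i=\bar x_i-\bar x_{i-1},\qquad\nu_i=\E\|y_i\|^2,\qquad h_i=\HH(\cP_i\mid\cP_{i-1}).
\]
The $y_i$ are orthogonal and sum to $x$, so $\sum_i\nu_i\le1$. Progress is measured by
\[
\Pi=\sum_{i=1}^{L-1}\Big(\E\|\bar x_i\|^2-\HH(\cP_i)/\beta_i\Big)\le L .
\]
There are two ways to increase $\Pi$.

\paragraph{Merging.} If $h_i/\beta_i>\nu_i+\xi$ for some $1\le i<L$, then replacing $\cP_i$ by $\cP_{i-1}$ increases $\Pi$ by more than $\xi$. Call the chain \emph{reduced} if there is no such $i$. Since $h_L\le\beta_L$, a reduced chain satisfies
\begin{equation}\label{eq:reduced}
\sum_{i=1}^Lh_i/\beta_i\le3\qquad\text{and}\qquad\sum_{j=1}^L\HH(\cP_j)/\beta_j\le6 .
\end{equation}

\paragraph{Refining.} Let $Y$ be a random variable with at most $n$ values, jointly distributed with $u\sim\mu$. For $1\le i<L$, call the pair $(i,Y)$ \emph{useful} if
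\[
\E\big\|\E[x_u-\bar x_i(u)\mid\cP_i(u),Y]\big\|^2>\frac{4I(u;Y\mid\cP_i(u))+6}{\beta_i}+\xi .
\]

\begin{lemma}\label{lem:refine}
Given the laws $p(y\mid u)$ of a useful pair, one can sample a chain whose potential is larger by at least $\xi/2$ with probability at least $\xi/2$.
\end{lemma}
\begin{proof}
We use the exponential race of \cite{LE18}. Draw independent standard exponentials $E_y$, and let $\hat Y(u)$ be the value $y$ minimizing $E_y/p(y\mid u)$. Then $\hat Y(u)$ has law $p(\cdot\mid u)$. Let $\cQ$ be the partition by $(\cP_i(u),\hat Y(u))$. Replace $\cP_j$ by its common refinement with $\cQ$ for all $i\le j<L$. The potential increases by at least
\[
\Gamma=\E\|\E[x\mid\cQ]-\bar x_i\|^2-2\HH(\cQ\mid\cP_i)/\beta_i .
\]
On each cell $(C,y)$ of $\cQ$, the cell mean predicts $x_u$ at least as well as $\E[x_u\mid\cP_i(u)=C,Y=y]$ does. So the expectation of the first term is at least the left side in the definition of a useful pair.

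For the second term, write $I=I(u;Y\mid\cP_i(u))$, and let $q$ be the law of $Y$ given the cell $\cP_i(u)$. Let $J(u)$ be the rank of $\hat Y(u)$ when the values $y$ are sorted by $E_y/q(y)$. Given the exponentials and the cell, $J$ determines $\hat Y$.

Condition on $\hat Y(u)=y$. The winning time $t=E_y/p(y\mid u)$ is a standard exponential. Given $t$, each other $E_{y'}$ is a standard exponential plus a nonnegative shift. So $y'$ precedes $y$ with probability at most $t\,p(y\mid u)q(y')/q(y)$. It follows that $\E[J\mid\hat Y=y]\le1+p(y\mid u)/q(y)$, and
\[
\E\ln J\le\E\ln(1+p/q)=I+\E\ln(1+q/p)\le I+1 .
\]
Since $\sum_j1/(2j^2)\le1$, any positive integer variable satisfies $\HH(J)\le\E\ln(2J^2)$. Hence $\HH(\cQ\mid\cP_i)$ has expectation at most $2I+3$. Thus $\E\Gamma>\xi$, and the lemma follows because $\Gamma\le1$.
\end{proof}

For a coupling $(u,v)$, define
\[
I_i=I(\cP_i(u);v\mid\cP_{i-1}(u)),\qquad\Psi=\sum_{i=1}^LI_i/\beta_i .
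\]
The next lemma says that a coupling that keeps the vectors close, yet has small $\Psi$, exposes a defect in the chain.

\begin{lemma}\label{lem:steer}
Suppose that the chain is reduced and $\nu_1<9\sigma$. Let $(u,v)$ be a coupling with $\Psi\le\sigma$ and $\E\|x_u-x_v\|^2<1/2$. Then one of the following pairs is useful:
\begin{enumerate}
\item[(a)] $(j+13,\cP_j(v))$ for $1\le j\le L-14$, or the same pair with $u$ and $v$ exchanged;
\item[(b)] $(i-1,Y_i)$ for $2\le i\le L$, where $Y_i$ is drawn from the law of $v$ given $\cP_i(u)$, independently of $u$ given $\cP_i(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that none is useful. We bound $\E\langle x_u,x_v\rangle=\sum_{i,j}\E\langle y_i(u),y_j(v)\rangle$.

\emph{Terms with $i\ge j+14$.} For fixed $j$ these sum to $\E\langle x_u-\bar x_{j+13}(u),y_j(v)\rangle$. Condition on $\cP_{j+13}(u)$ and $\cP_j(v)$, and use (a) together with $I(u;\cP_j(v)\mid\cP_{j+13}(u))\le\HH(\cP_j)$. By Cauchy--Schwarz and \eqref{eq:reduced}, the total over $j$ is at most
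\[
\sum_j\sqrt{\nu_j}\Big(\frac{4\HH(\cP_j)+6}{2^{13}\beta_j}+\xi\Big)^{1/2}\le\Big(\frac{25}{2^{13}}+\sigma\Big)^{1/2}\le0.06 .
\]
The terms with $j\ge i+14$ are symmetric.

\emph{Terms with $|i-j|\le13$.} Let $a_i^2=\E\|\E[y_i(u)\mid\cP_{i-1}(u),v]\|^2$. Then $a_1^2\le\nu_1<9\sigma$. For $i\ge2$, the pair $(\cP_i(u),Y_i)$ has the same law as $(\cP_i(u),v)$. Hence the left side in the definition of usefulness for (b) equals $a_i^2$, and the mutual information there equals $I_i$. So $a_i^2\le(4I_i+6)/\beta_{i-1}+\xi$, and
\[
\sum_ia_i^2\le9\sigma+8\Psi+6\sigma+\sigma\le24\sigma .
\]
By orthogonality of the $y_j$, these terms contribute at most
\[
\sum_ia_i\Big(\sum_{j:|j-i|\le13}\nu_j\Big)^{1/2}\le\sqrt{27\cdot24\sigma}\le0.09 .
\]
Altogether $\E\langle x_u,x_v\rangle\le0.21$. By (i), $\E\|x_u-x_v\|^2\ge1-0.42>1/2$, a contradiction.
\end{proof}

It remains to construct such a coupling. This is where the square root is gained.

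\begin{lemma}\label{lem:gibbs}
Given a reduced chain, one can find either a log-sparse set or a coupling with $\E d(u,v)\le0.3$ and $\Psi\le\sigma/2$.
\end{lemma}
\begin{proof}
Let $t_i=1/(10\beta_i)$. For a function $g$ on the vertices, set $X_L(\{u\})=g(u)$. For cells $A\in\cP_{i-1}$ and $B\in\cP_i$ with $B\subseteq A$, define recursively
\[
X_{i-1}(A)=t_i\ln\sum_{B'\in\cP_i,\,B'\subseteq A}\frac{\mu(B')}{\mu(A)}e^{X_i(B')/t_i},\qquad
p_g(B\mid A)=\frac{\mu(B)}{\mu(A)}e^{(X_i(B)-X_{i-1}(A))/t_i}.
\]
These transition probabilities define a distribution $p_g$ on the vertices. Let $F(g)$ be the value of $X_0$. Applying the Gibbs variational principle at each level gives
\begin{equation}\label{eq:var}
F(g)=\max_p\ \E_{u\sim p}\Big[g(u)-\sum_it_i\,\mathrm{KL}\big(p(\cdot\mid\cP_{i-1}(u))\,\big\|\,\mu(\cdot\mid\cP_{i-1}(u))\big)\Big].
\end{equation}
Here the $i$-th divergence is between laws on the cells of $\cP_i$. The maximum is attained at $p_g$. In particular, $F$ is convex and $\nabla F(g)=p_g$.

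\emph{The coupling.} For a function $\alpha$ on the vertices, let $g_v=\alpha-d(\cdot,v)$ and $p_v=p_{g_v}$. Choose $\alpha$ to minimize the convex function $\E_vF(g_v)-\E\alpha$. Appendix~\ref{app:prec} shows that a minimizer exists and explains how to approximate it. At the minimizer $\E_vp_v=\mu$, so drawing $v\sim\mu$ and then $u\sim p_v$ gives a coupling.

For any coupling, the $i$-th divergence in \eqref{eq:var}, taken for the law of $u$ given $v$, averages to $I_i$. So \eqref{eq:var} shows that our coupling minimizes $\E d(u,v)+\Psi/10$. The coupling $u=v$ has $I_i=h_i$, so by \eqref{eq:reduced} the minimum is at most $0.3$.

\emph{Variation along an edge.} Fix an edge $ab$ and move $g$ linearly from $g_a$ to $g_b$ in unit time. We use dots for time derivatives. By the triangle inequality, $|\dot g|\le d(a,b)$. Differentiating the recursion gives $\dot X_{i-1}(A)=\sum_Bp_g(B\mid A)\dot X_i(B)$. Hence, for $u\sim p_g$, the sequence $M_i=\dot X_i(\cP_i(u))$ is a martingale bounded by $d(a,b)$. Its increments $D_i=M_i-M_{i-1}$ satisfy $\sum_i\E D_i^2\le d(a,b)^2$. Moreover, the derivative of $\ln p_g(\cP_i(u))$ is $\sum_{j\le i}D_j/t_j$. Therefore
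\begin{equation}\label{eq:lip}
\sum_it_i\sum_{B\in\cP_i}|\dot p_g(B)|\le\sum_j\E|D_j|\sum_{i\ge j}\frac{t_i}{t_j}\le2\sum_j\E|D_j|\le2\sqrt L\,d(a,b).
\end{equation}
Integrating over time gives $\sum_it_i\sum_{B\in\cP_i}|p_a(B)-p_b(B)|\le2\sqrt L\,d(a,b)$.

\emph{Sweeping.} Sweep the function $v\mapsto p_v(B)$ for every cell $B$ of every $\cP_i$. We have
\[
I_i\le I(\cP_i(u);v)=\sum_{B\in\cP_i}\Ent(v\mapsto p_v(B)).
\]
If no sweep halts, then Lemma~\ref{lem:sweep} and (ii) give
\[
\Psi/10=\sum_it_iI_i\le2\sqrt L\sum_{ab}w_{ab}d(a,b)\le2\sqrt L\,\kappa\tau=\sigma/20 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Start with $\cP_1=\dots=\cP_{L-1}=\cP_0$, so that $\Pi=0$. Repeat the following steps.
\begin{enumerate}
\item Merge until the chain is reduced.
\item If $\nu_1\ge9\sigma$, unite all cells of $\cP_1$ of measure less than $1/k$ and return the resulting partition.
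\item Run Lemma~\ref{lem:gibbs}, and halt if it finds a log-sparse set.
\item Apply the sampling of Lemma~\ref{lem:refine} to the pairs listed in Lemma~\ref{lem:steer}, until a sample increases $\Pi$ by at least $\xi/2$. Keep that sample.
\end{enumerate}
The partition in step 2 has at most $k$ cells. Since $\HH(\cP_1)\le2\beta_1=\sigma\ln k/16$, the united cells have total measure at most $\sigma/16$. As $\|x_v\|\le4$, they contribute at most $\sigma$ to $\nu_1$. So the output satisfies the required bound.

In step 4, condition (iii) gives $\E\|x_u-x_v\|^2\le0.3+2\kappa<1/2$. So some pair is useful, and $O(\xi^{-1}\log n)$ samples per pair suffice with high probability. Every move increases $\Pi$ by at least $\xi/2$, so there are $O(L^2)$ moves.

The coupling is never stored. We keep only the chain and $\alpha$, and recompute $p_v$ whenever it is needed. This gives the space bound.
\end{proof}

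\subsection{Certifying expansion}
We now prove Lemma~\ref{lem:main}. All operators below act on the mean-zero functions in $L_2(\mu)$. Let $f_S=\mathbf 1_S-\mu(S)$. Call a self-adjoint operator $M$ \emph{valid} if $0\preceq M\preceq2I$ and $\langle f_S,Mf_S\rangle\le\partial S/\tau$ for every $S$. For vectors $z_v$ with mean zero, let $M[z]$ be the sum of the quadratic form of $M$ over the coordinates of $z$. We use two kinds of valid operators.

\paragraph{Demands.} Consider a multicommodity flow that respects the capacities $w/\tau$ and has total demand at most $\mu(v)$ at each vertex $v$. Let $D(u,v)$ be its demands. The form $\sum_{\{u,v\}}D(u,v)(f(u)-f(v))^2$ defines a valid operator.

\paragraph{Partitions.} Let $\cQ$ have at most $k$ cells. For each union $R$ of cells, minimize $\partial S/\tau-\Cov(\mathbf 1_S,\mathbf 1_R)$ over $S$. This is a minimum cut problem, since the covariance is additive in $S$.

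If some minimum is negative, then $\partial S<\tau\mu(S)\mu(\bar S)\le\mu(S)\ln(1/\mu(S))$, and $S$ is log-sparse. Otherwise the projection $f\mapsto\E[f\mid\cQ]$ is valid. Indeed, its form at $f_S$ is $\Cov(\mathbf 1_S,\E[\mathbf 1_S\mid\cQ])$, and $\E[\mathbf 1_S\mid\cQ]$ is a convex combination of the functions $\mathbf 1_R$. This is the only step that takes time $2^k\poly(n)$.

\begin{lemma}\label{lem:oracle}
Let $z_v\in\mathbb R^{O(\log n)}$ satisfy $\E z=0$ and $\E\|z\|^2=1$. Within the bounds of Lemma~\ref{lem:main}, one can find either a log-sparse set or a valid operator $M$ of one of these two kinds with $M[z]\ge\kappa/2$. The operator takes $\wt O(n+m)$ space.
\end{lemma}
\begin{proof}
Maximizing $M[z]$ over demands is a packing linear program over paths, with at most $n+m$ constraints. Its dual has variables $\ell_{ab},s_v\ge0$. It minimizes $\sum w_{ab}\ell_{ab}/\tau+\E s$ subject to
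\begin{equation}\label{eq:dual}
\|z_u-z_v\|^2\le\dist_\ell(u,v)+s_u+s_v\qquad\text{for all }u,v.
\end{equation}
The algorithm of Garg and K\"onemann \cite{GK07} finds primal and dual solutions whose values are within a factor $2$. It takes $\wt O(n+m)$ iterations, each adding one shortest path. We store only the endpoints and the flow value of each path. If the primal value is at least $\kappa/2$, we are done. Otherwise $\sum w_{ab}\ell_{ab}\le\kappa\tau$ and $\E s\le\kappa$.

By Markov's inequality, the set $K=\{v:\|z_v\|\le2,\ s_v\le4\kappa\}$ has measure at least $1/2$. Sweep $f=\dist_\ell(\cdot,K)$. Since $f$ vanishes on $K$, we have $\Ent(f)\ge\ln2\cdot\E f$. So if the sweep does not halt, $\E f\le\kappa$.

Let $\hat z_v$ be the projection of $z_v$ onto the ball of radius $2$. Apply \eqref{eq:dual} to $v$ and its nearest vertex in $K$, whose vector lies in that ball. This gives $\|z_v-\hat z_v\|^2\le f(v)+s_v+4\kappa$. Hence $x=\hat z-\E\hat z$ satisfies $\E\|z-x\|^2\le6\kappa\le\sigma$.

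Projection does not increase distances. Therefore $x$ and $d=\min\{\dist_\ell,16\}$ satisfy (i)--(iii), and we can run Lemma~\ref{lem:round}. If it returns a partition $\cQ$, then
\[
\E\|\E[z\mid\cQ]\|^2\ge(\sqrt{8\sigma}-\sqrt\sigma)^2\ge\kappa .
\]
We test $\cQ$ as described above, and return either the log-sparse set or the projection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We follow \cite{AK16} for $T=\lceil32\ln n/\kappa\rceil$ rounds. In round $t$, let $Z_t$ be $\exp(-\frac12\sum_{s<t}M_s)$, normalized to have trace one. If $Z_t$ has eigenvalues $\lambda_j$ and orthonormal eigenfunctions $f_j$, define $z^*_v=(\sqrt{\lambda_j}f_j(v))_j$. Then $\E\|z^*\|^2=1$ and $M[z^*]=\mathrm{tr}(Z_tM)$.

Apply a truncated Taylor series for $Z_t^{1/2}$ to $O(\log n)$ Gaussian vectors. By the Johnson--Lindenstrauss lemma, this yields vectors $z_v\in\mathbb R^{O(\log n)}$, normalized as in Lemma~\ref{lem:oracle}, whose squared distances are within a factor $1\pm\kappa/100$ of those of $z^*$. Let $M_t$ be the operator that the lemma returns for $z$.

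For a demand, $M_t[z]$ is a nonnegative combination of squared distances. For a partition, $M_t[z]=1-\frac12\E\|z_u-z_{u'}\|^2$, where $u'$ is resampled from the cell of $u$. In both cases $\mathrm{tr}(Z_tM_t)\ge\kappa/4$.

We have $e^{-M_t/2}\preceq I-M_t/4$. So the Golden--Thompson inequality gives
\[
\mathrm{tr}\exp\Big(-\tfrac12\sum_{t\le T}M_t\Big)\le n\,e^{-\kappa T/16}.
\]
The least eigenvalue of $\sum_tM_t$ is therefore at least $\kappa T/8-2\ln n\ge\kappa T/16$. Evaluating at $f_S$ and using validity gives $\partial S/\tau\ge\frac\kappa{16}\mu(S)\mu(\bar S)$.
\end{proof}

\subsection{Lower bound for flow expansion}
\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The notation in this proof is independent of the rest of the section, and $\lesssim$ hides absolute constants. Let $r$ be large and $N=4^r$.

\emph{Construction.} For $r<i\le2r$, take a cubic expander on $2^{2^i}$ vertices and replace each edge by a path of length $\ell_i=N/2^i$. Call the result $X_i$, and let $d_i$ be its metric. It has at most $2^{2^{i+1}}$ vertices, edge expansion $\Omega(1/\ell_i)$, and average distance $\Omega(N)$.

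Color the edges of $X_i$ properly with four colors. Each color class defines an involution of $X_i$. With the identity, this gives five involutions. A \emph{label} is a choice of one of them for each $i$, so it is an involution of $X=\prod_iX_i$.

Let $Y$ be a bipartite $14$-regular Ramanujan graph with $2^{\Theta(N)}$ vertices and girth more than $N$ \cite{LPS88}. Fix a perfect matching of $Y$. Removing it leaves an expander $Y_0$. Give the matching edges independent uniform labels, and give the other edges the identity. The graph $G$ has vertex set $Y\times X$. It joins $(y,x)$ to $(y',gx)$ whenever $yy'$ is an edge with label $g$. Thus $\log n=\Theta(N)$ and $r=\Theta(\log\log n)$.

\emph{Distances.} Fix a starting vertex of $G$ and a nonbacktracking walk in $Y$ of length at most $N$. The walk uses distinct edges. So along its lift, the coordinates in the $X_i$ perform independent symmetric random walks of at most $N$ steps. The Carne--Varopoulos bound \cite{Car85} says that such a walk ends at a given vertex at distance $d_i$ with probability at most $2e^{-d_i^2/(2N)}$.

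There are $2^{O(N)}$ choices of start, walk and endpoint. By a union bound, with probability $1-o(1)$ all of these lifts have $\sum_id_i^2\lesssim N^2$, and hence $\sum_id_i\lesssim N\sqrt r$. Shortest paths in $G$ project to nonbacktracking walks, and a random pair of vertices has $\E\sum_id_i=\Omega(rN)$. Splitting a shortest path into segments of length $N$ shows that the average distance is $\Omega(N\sqrt r)$.

\emph{Cuts.} With probability $1-o(1)$, each label occurs on at least a $5^{-r}/2$ fraction of the matching. Let $\mu$ be uniform and let $f=\mathbf 1_S$. Write $\bar f$ for the average of $f$ over $Y$, and $\mathcal E$ for the fraction of edges that $S$ cuts.

Since $Y_0$ is an expander, $\|f-\bar f\|_1\lesssim\mathcal E$. The matching edges then give $\E_g\|\bar f\circ g-\bar f\|_1\lesssim\mathcal E$ for a uniform label $g$. Each involution of $X_i$ is the product of two labels that differ only in position $i$. Averaging over the other positions, we see that applying it changes $\bar f$ by $O(\mathcal E)$ in $L_1$. By the expansion of $X_i$, averaging $\bar f$ over $X_i$ changes it by $O(\ell_i\mathcal E)$.

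For $r<j\le2r+1$, let $f_j$ be the average of $f$ over $Y$ and over all $X_i$ with $i\ge j$. Summing the bounds above gives $\|f-f_j\|_1\lesssim N2^{-j}\mathcal E$. Also, $f_j\le2^{2^{j+1}}\mu(S)$ pointwise, and $f_{r+1}=\mu(S)$.

Let $\mu(S)=2^{-t}$, where $1\le t=O(N)$. Choose the largest $j$ in the range with $2^{j+1}\le t-1$, or $j=r+1$ if there is none. Then $f_j\le1/2$ and $t\lesssim2^j$. Therefore $\mu(S)/2\le\|f-f_j\|_1\lesssim N\mathcal E/t$, which is the claimed bound.
\end{proof}

\section{Expander decomposition via trimming}\label{sec:decomp}
We now describe the decoder of Theorem~\ref{thm:reduction}. Let $\delta=1/(160\gamma)$. During the stream we store:
\begin{itemize}
\item all degrees;
\item a sketch for a graph $H$ with $(1-\delta)\partial_HS\le\partial_GS\le(1+\delta)\partial_HS$ for all $S$, given by Lemma~\ref{lem:sketch} with $F=E$ and $\eta=\delta/2$;
\item $\lceil2\log n\rceil+1$ independent copies of the sketch of Lemma~\ref{lem:trim}.
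\end{itemize}
If $\phi<n^{-2}$, the connected components of $H$ are a valid answer. Otherwise, output the isolated vertices as singletons and let $U_1$ consist of the other vertices. For $j=1,2,\dots$, run the following phase while $U_j\ne\emptyset$.
\begin{enumerate}
\item For $v\in U_j$, set $\pi_j(v)=8\phi\deg_G(v)+w_H(v,V\setminus U_j)/(8\gamma)$.
\item Run $\mathcal A$ on $H[U_j]$ with vertex weights $\pi_j$.
\item For each part $A$ and each $v\in A$, set $b(v)=w_H(v,V\setminus A)$ and $\rho(v)=(1-2\delta)b(v)+\pi_j(v)/2$.
\item Trim all the parts using a fresh copy of Lemma~\ref{lem:trim}. Output the nonempty sets $A'$, and let $U_{j+1}$ be the union of the sets $A\setminus A'$.
\end{enumerate}

\subsection{Analysis of the algorithm}
\begin{lemma}\label{lem:expands}
Every output cluster $A'$ satisfies $w_G(S,A'\setminus S)\ge\phi\min\{\vol(S),\vol(A'\setminus S)\}$ for all $S\subseteq A'$.
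\end{lemma}
\begin{proof}
One of the sets $S$ and $A'\setminus S$, call it $T$, has $\pi_j(T)\le\pi_j(A)/2$. The guarantee of $\mathcal A$ gives
\[
\partial_HT=w_H(T,A\setminus T)+b(T)\ge\pi_j(T)+b(T).
\]
By \eqref{eq:T2},
\[
2w_G(T,A'\setminus T)\ge(1-\delta)^2\big(\pi_j(T)+b(T)\big)-\rho(T)\ge(\tfrac12-2\delta)\,\pi_j(T)\ge2\phi\vol(T).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:progress}
Let $W_j=\pi_j(U_j)$. The parts of phase $j$ satisfy $\sum_A\partial_HA\le10\gamma W_j$. Moreover, $W_{j+1}\le W_j/2$.
\end{lemma}
\begin{proof}
By the definition of $\pi_j$, we have $\partial_HU_j\le8\gamma W_j$. The edges between different parts have weight at most $\gamma W_j$. This proves the first claim.

Let $D=A\setminus A'$, so that $\partial_HA'=\partial_HA-b(D)+w_H(A',D)$. By \eqref{eq:T1} and the cut guarantee of $H$,
\[
(1-\delta)\partial_HA'+(1-2\delta)b(D)+\pi_j(D)/2\le(1+\delta)\partial_HA .
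\]
Substituting for $\partial_HA'$ and using $b(D)\le\partial_HA$, we obtain $w_H(A',D)+\pi_j(D)\le6\delta\,\partial_HA$.

An edge leaving $U_{j+1}$ is of one of three types. It may leave $U_j$, in which case $\pi_j$ already counts it. It may join $A\setminus A'$ to $A'$ for some part $A$. Or it may join two different parts. Hence
\[
W_{j+1}\le6\delta\sum_A\partial_HA+\frac{\gamma W_j}{8\gamma}\le\Big(60\delta\gamma+\frac18\Big)W_j=\frac{W_j}2 .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:poly}--\ref{thm:offline}}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We have $W_1=8\phi\vol(V)\le8\phi n^2$, and $W_j\ge8\phi$ whenever $U_j\ne\emptyset$. By Lemma~\ref{lem:progress}, there are at most $2\log n+1$ phases. The input to each trimming step is independent of the sketch that it uses, so all steps succeed with high probability.

The clusters are expanders by Lemma~\ref{lem:expands}. By \eqref{eq:T1} and Lemma~\ref{lem:progress}, their boundaries sum to at most
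\[
\sum_j(1+\delta)\,10\gamma W_j\le20(1+\delta)\gamma W_1\le161\gamma\phi\vol(V).
\]
The time and space bounds follow from Lemmas~\ref{lem:sketch} and~\ref{lem:trim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $\mu_0$ be the least vertex weight divided by $\pi(U)$, and let $\Lambda=32/(\kappa\tau)=O(\sqrt L)$. Start with the single cluster $U$. For a cluster $C$ with at least two vertices, apply Lemma~\ref{lem:main} to the induced subgraph, with $\mu=\pi/\pi(C)$ and edge weights $w/(\Lambda\pi(C))$.

If the lemma declares expansion, then every $S\subseteq C$ satisfies
\[
w(S,C\setminus S)\ge2\pi(S)\pi(C\setminus S)/\pi(C)\ge\min\{\pi(S),\pi(C\setminus S)\},
\]
and we keep $C$. Otherwise we obtain a set $S$ with $w(S,C\setminus S)<\Lambda\pi(S)\ln(\pi(C)/\pi(S))$. We then split $C$ into $S$ and $C\setminus S$.

Such a split decreases $\sum_C\pi(C)\ln\pi(C)$ by at least $\pi(S)\ln(\pi(C)/\pi(S))$. Over the whole run this sum decreases by at most $\pi(U)\ln(1/\mu_0)$. So the weight of the cut edges is $O(\sqrt L\log n)\,\pi(U)$. There are fewer than $n$ splits.
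\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:subexp}]
Apply Theorem~\ref{thm:reduction} to the algorithm of Theorem~\ref{thm:offline}, with $\phi=\eps/(161\gamma)$. For Theorem~\ref{thm:poly} take $k=\lceil\log n\rceil$, and for Theorem~\ref{thm:subexp} take $k=\lceil n^c\rceil$. In both cases $\gamma=\wt O(1)$, so the sketch and the decoder use $\wt O(n)$ space.
\end{proof}

{\small
\begin{thebibliography}{CKMM24}
\bibitem[AALG18]{AALG18} V. Alev, N. Anari, L. C. Lau, S. Oveis Gharan. Graph clustering using effective resistance. ITCS 2018.
\bibitem[AGS13]{AGS13} S. Arora, R. Ge, A. K. Sinop. Towards a better approximation for sparsest cut? FOCS 2013. arXiv:1304.3365.
\bibitem[AK16]{AK16} S. Arora, S. Kale. A combinatorial, primal-dual approach to semidefinite programs. J. ACM, 2016.
\bibitem[AL08]{AL08} R. Andersen, K. Lang. An algorithm for improving graph partitions. SODA 2008.
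\bibitem[Ana26]{Ana26} A. Anand. Greedy region growing: improved approximations for cutwidth, pathwidth, flow-expander decomposition, and more. arXiv:2610.17237.
\bibitem[ARV09]{ARV09} S. Arora, S. Rao, U. Vazirani. Expander flows, geometric embeddings and graph partitioning. J. ACM, 2009.
\bibitem[BJS26]{BJS26} N. Bansal, A. Jambulapati, T. Saranurak. Expander decomposition with almost optimal overhead. ICALP 2026. arXiv:2602.15015.
\bibitem[Car85]{Car85} T. K. Carne. A transmutation formula for Markov chains. Bull. Sci. Math., 1985.
\bibitem[CCF04]{CCF04} M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. Theoret. Comput. Sci., 2004.
\bibitem[CKMM24]{CKMM24} Y. Chen, M. Kapralov, M. Makarov, D. Mazzali. On the streaming complexity of expander decomposition. ICALP 2024. arXiv:2404.16701.
\bibitem[DMVZ20]{DMVZ20} D. Doron, J. Murtagh, S. Vadhan, D. Zuckerman. Spectral sparsification via bounded-independence sampling. arXiv:2002.11237.
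\bibitem[FK99]{FK99} A. Frieze, R. Kannan. Quick approximation to matrices and applications. Combinatorica, 1999.
\bibitem[FKM23]{FKM23} A. Filtser, M. Kapralov, M. Makarov. Expander decomposition in dynamic streams. ITCS 2023. arXiv:2211.11384.
\bibitem[GK07]{GK07} N. Garg, J. K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. SIAM J. Comput., 2007.
\bibitem[GRST21]{GRST21} G. Goranci, H. R\"acke, T. Saranurak, Z. Tan. The expander hierarchy and its applications to dynamic graph algorithms. SODA 2021.
\bibitem[KLM$^+$17]{KLMMS17} M. Kapralov, Y. T. Lee, C. Musco, C. Musco, A. Sidford. Single pass spectral sparsification in dynamic streams. SIAM J. Comput., 2017.
\bibitem[KVV04]{KVV04} R. Kannan, S. Vempala, A. Vetta. On clusterings: good, bad and spectral. J. ACM, 2004.
\bibitem[LE18]{LE18} C. T. Li, A. El Gamal. Strong functional representation lemma and applications to coding theorems. IEEE Trans. Inform. Theory, 2018.
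\bibitem[LNPS23]{LNPS23} J. Li, D. Nanongkai, D. Panigrahi, T. Saranurak. Near-linear time approximations for cut problems via fair cuts. SODA 2023.
\bibitem[LPS88]{LPS88} A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. Combinatorica, 1988.
\bibitem[Pan13]{Pan13} D. Panchenko. The Sherrington--Kirkpatrick Model. Springer, 2013.
\bibitem[SW19]{SW19} T. Saranurak, D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. SODA 2019.
\bibitem[Tro12]{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
\end{thebibliography}}

\appendix
\section{Numerical precision}\label{app:prec}
In Lemma~\ref{lem:gibbs}, let $\Theta(\alpha)=\E_vF(g_v)-\E\alpha$. This function is unchanged when a constant is added to $\alpha$, and $\Theta(0)\le0$. Taking $p$ to be a point mass in \eqref{eq:var} gives
\[
\Theta(\alpha)\ge\max\alpha-\E\alpha-O(\log n)\ge\mu_0(\max\alpha-\min\alpha)-O(\log n).
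\]
So $\max\alpha-\min\alpha\le\poly(n)$ on the set $\{\Theta\le0\}$, and a minimizer exists.

The gradient of $\Theta$ is $\mu'-\mu$, where $\mu'=\E_vp_v$. By the computation in \eqref{eq:lip}, it is $O(\sqrt L/t_L)$-Lipschitz from $\ell_\infty$ to $\ell_1$. Hence, for any constant $C$, gradient descent from $\alpha=0$ reaches $\|\mu'-\mu\|_1\le n^{-C}$ in polynomially many steps and $\wt O(n+m)$ space.

Inequality \eqref{eq:lip} and the sweeps are valid for every $\alpha$. The bound on $\E d(u,v)$ changes by at most $|\E_{\mu'}\alpha-\E_\mu\alpha|$. The resulting joint law is within $O(n^{-C})$ of an exact coupling in total variation. Passing to that coupling changes each expectation and mutual information above, and the success probability in Lemma~\ref{lem:refine}, by at most $n^{-C+O(1)}$. For large $C$, this is absorbed by the gaps between $\sigma/2$ and $\sigma$ and between $0.3+2\kappa$ and $1/2$, and by taking twice as many samples.

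All other real quantities are computed to inverse polynomial accuracy, with polylogarithmically many bits. A sweep may then accept a set that satisfies the definition of log-sparse only up to a factor $2$. This at most doubles the overhead.

\end{document}
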